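\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Harmonic forms on Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dodziuk--Singer conjecture, $L^p$-cohomology, harmonic manifolds,
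Heisenberg-type groups}

\begin{abstract}
The Dodziuk--Singer problem asks when the square-integrable harmonic forms
on a simply connected manifold of nonpositive curvature are confined to the
middle degree.

In this paper the problem is settled for all Damek--Ricci spaces, and hence
for all noncompact simply connected homogeneous harmonic manifolds. On a
Damek--Ricci space of dimension $m$, zero lies in the spectrum of the
Laplacian on $k$-forms exactly when $\abs{k-m/2}\le 1/2$, and it is an
eigenvalue exactly when $k=m/2$. In each degree below the middle, we also
find the first exponent $p$ at which the exterior derivative on $L^p$ forms
fails to have closed range. The last section shows that the Dodziuk--Singer
property fails for general homogeneous Einstein manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Dodziuk and Singer \cite{dodziuk,singer} conjectured that a complete simply
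connected manifold of pinched negative curvature has no $L^2$ harmonic forms
outside the middle degree. Anderson \cite{anderson} showed that this is false
in general, and the problem became that of finding the geometries in which it
is true. It is true for symmetric spaces of noncompact type
\cite{borel,olbrich} and for K\"ahler hyperbolic manifolds \cite{gromov}.
Strong pinching gives vanishing away from the middle degrees \cite{dx}.

In this paper we solve the problem for Damek--Ricci spaces. These are the
solvable extensions $S=N\rtimes\R$ of groups $N$ of Heisenberg type. They
include the complex, quaternionic and octonionic hyperbolic spaces, but most
of them are not symmetric, although all are harmonic \cite{dr}. Together with
the Euclidean and real hyperbolic spaces, they are all the noncompact simply
connected homogeneous harmonic manifolds \cite{heber}.

Let the centre of $N$ have dimension $l$ and codimension $2n$, and put
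\[ m=\dim S=2n+l+1,\qquad Q=2n+2l. \]
Our main result, Theorem \ref{T:main}, describes the spectrum of the
Laplacian $\triangle_k$ on $L^2$ $k$-forms near zero:
\[
\begin{array}{ll}
\abs{k-m/2}>1/2: & \text{zero is not in the spectrum;}\\
\abs{k-m/2}=1/2: & \text{zero is in the spectrum, and is not an eigenvalue;}\\
k=m/2: & \text{zero is an isolated eigenvalue of infinite multiplicity.}
\end{array}
\]

For symmetric $S$, this is known from the harmonic analysis of the
semisimple isometry group \cite{borel,olbrich,pedon}, a tool which is absent
in general. The integral formula of Donnelly and Xavier \cite{dx}, used with
a Busemann function, gives a spectral gap on any $S$ when
$k+\min(k,l)<n+l$, and in the dual degrees. For $n\ge l$ this leaves the
$l+2$ degrees $n\le k\le n+l+1$. I know of no earlier result in these
degrees for the nonsymmetric spaces.

The method also applies to $L^p$-cohomology. For $1\le k\le(m-1)/2$ we find
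in Theorem \ref{T:Lp} a number $p_k\ge2$ with the following properties. For
$1<p<p_k$ the cohomology vanishes up to degree $k$, and $d$ has closed range
on $k$-forms. At $p=p_k$ the range is not closed. The number is
\begin{equation}\label{E:pk}
p_k=\frac{Q}{k+b(k)},\qquad
b(k)=\max\{\,b : 0\le b\le l/2,\ k-b\ge n-M_b\,\},
\end{equation}
where $b$ ranges over integers and
\begin{equation}\label{E:Mb}
M_b=\frac{n}{2^b}\binom{b}{\lfloor b/2\rfloor}.
\end{equation}
There is one exception to \eqref{E:Mb}. It concerns only
$b=\lfloor l/2\rfloor$, for certain groups with $l\equiv6,7\pmod 8$, and
there $M_b$ is given by Definition \ref{D:M} instead. For real and complex
hyperbolic spaces, such thresholds are contained in the work of Pansu
\cite{pansu,pansu2} and of Bourdon and R\'emy \cite{br}. We do not compute the
size of the spectral gap, nor the whole $L^p$-cohomology beyond these
thresholds.

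The proofs have an analytic part and an algebraic part. The analytic part
reduces both theorems to locating the weights of the dilations on the Lie
algebra cohomology $H^*(\fn)$. It is due in substance to Pansu
\cite{pansu,pansu2} and Rumin \cite{rumin}, and we include full proofs.

The new part is the determination of the weights needed, for every algebra
of Heisenberg type. An identity between two finite-dimensional Laplacians
(Lemma \ref{L:identity}) is enough for $p=2$. For general $p$ we use an
action of $\mathfrak{so}(l+2,\C)$ generated by Lefschetz operators, which
identifies $H^*(\fn)$ with homology groups computed by Kostant
\cite{kostant}. For $l=3$ this action is Verbitsky's \cite{verbitsky}, and
its extension to Clifford modules is used in the Kuga--Satake construction
\cite{ksv}.

In the final section we show that the Einstein condition alone does not
suffice. There are Einstein solvmanifolds with $L^2$ harmonic forms
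arbitrarily far from the middle degree.

\section{$L^p$-cohomology}

Let $X$ be a complete oriented Riemannian manifold of dimension $m$. Let
$1<p<\infty$, and let $p'$ be the conjugate exponent. We write $\Omega^k_p$
for the space of $k$-forms in $L^p$ whose distributional differential is in
$L^p$.

The cohomology of this complex is $L^pH^k(X)$. It is \emph{Hausdorff} if
$d\Omega_p^{k-1}$ is closed in $L^p$. The closed $L^p$ forms modulo the closure of
$d\Omega_p^{k-1}$ form the reduced cohomology $L^p\bar H^k(X)$. None of these
changes if the metric is replaced by a bi-Lipschitz equivalent one.

Completeness provides cut-off functions with small gradient. Hence, for
$\alpha\in\Omega_p^k$ and $\beta\in\Omega_{p'}^{m-k-1}$,
\begin{equation}\label{E:stokes}
\int_X d\alpha\wedge\beta=(-1)^{k+1}\int_X\alpha\wedge d\beta .
\end{equation}

For $p=2$ we use the standard consequences of the Hodge decomposition (see
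\cite{lott}). The kernel of $\triangle_k$ is isomorphic to $L^2\bar H^k(X)$.
The spectrum of $\triangle_k$ misses an interval $(0,\varepsilon)$ if and
only if $L^2H^k(X)$ and $L^2H^{k+1}(X)$ are Hausdorff. The Hodge star
intertwines $\triangle_k$ and $\triangle_{m-k}$.

\section{Graded groups and Damek--Ricci spaces}

Let $N$ be a simply connected nilpotent Lie group of dimension $m-1$, whose
Lie algebra has a grading $\fn=\bigoplus_{w>0}\fn_w$. Put
$Q=\sum_w w\dim\fn_w$. We choose an inner product for which the $\fn_w$ are
orthogonal, and write $g_w$ for its restriction to $\fn_w$.

The grading extends additively to $\Lambda^*\fn^*$, which we regard as the
space of left-invariant forms on $N$. We call the resulting degree the
\emph{weight}. The differential $d_0$ of $\Lambda^*\fn^*$ preserves weight,
and so does
\[ \square=d_0d_0^*+d_0^*d_0 . \]
Let $\cH^j\cong H^j(\fn)$ be the kernel of $\square$ in degree $j$. By
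Dixmier's theorem \cite{dixmier}, $\cH^j\ne0$ for $0\le j\le m-1$. The Hodge
star maps the part of $\cH^j$ of weight $w$ onto the part of $\cH^{m-1-j}$ of
weight $Q-w$.

The extension of $N$ by its dilations is $S=N\times\R$, with the
left-invariant metric
\[ dt^2+\sum_w e^{-2wt}g_w . \]
If $\eta\in\Lambda^*\fn^*$ is a unit vector of weight $w$, we also give the
weight $w$ to the forms $f\eta$ and $f\,dt\wedge\eta$ on $S$. Both have
\begin{equation}\label{E:norm}
\norm{\,\cdot\,}_p^p=\int_{N\times\R}\abs{f}^p\,e^{(pw-Q)t}\,dx\,dt .
\end{equation}
Let $\Phi_s$ be the pull-back by $(x,t)\mapsto(x,t+s)$. By \eqref{E:norm},
\begin{equation}\label{E:flow}
\norm{\Phi_s\omega}_p=e^{(Q/p-w)s}\norm{\omega}_p
\qquad\text{for $\omega$ of weight $w$.}
\end{equation}

\begin{definition}[Kaplan \cite{kaplan}]
Let $\fn=\fv\oplus\fz$ be an orthogonal sum, with $\fz$ central and
$[\fv,\fv]\subset\fz$. For $Z\in\fz$, define $J_Z$ on $\fv$ by
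$\langle J_Zx,y\rangle=\langle Z,[x,y]\rangle$. The algebra is of
\emph{Heisenberg type} if $J_Z^2=-\abs{Z}^2$ for all $Z$.
\end{definition}

In this case we write $\dim\fv=2n\ge2$ and $\dim\fz=l\ge1$, and give $\fv$
and $\fz$ the weights $1$ and $2$. The group $S$ is then a
\emph{Damek--Ricci space}. Its harmonic metric is obtained by replacing
$dt^2$ with $4\,dt^2$. This is a bi-Lipschitz change, so it affects none of
our statements.

\section{The Laplacian on invariant forms}

In this section and the next, $\fn$ is of Heisenberg type. We write
$e(\cdot)$ for exterior multiplication and $\iota(\cdot)$ for contraction,
identifying vectors with covectors.

Choose an orthonormal basis $Z_1,\dots,Z_l$ of $\fz$, and put
$J_u=J_{Z_u}$, $e_u=e(Z_u)$ and $\iota_u=\iota(Z_u)$. Let $L_u$ be exterior
multiplication by the $2$-form $\langle J_u\cdot,\cdot\rangle$ on $\fv$. Then
\begin{equation}\label{E:d0}
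d_0=-\sum_uL_u\iota_u .
\end{equation}
We say that $\Lambda^a\fv^*\otimes\Lambda^b\fz^*$ has bidegree $(a,b)$. Its
degree is $a+b$ and its weight is $a+2b$. The operator $\square$ preserves
bidegree, and we write $\cH^{a,b}$ for its kernel in bidegree $(a,b)$.

We compare $d_0$ with the operator obtained by exchanging contraction and
multiplication in the centre,
\[ d'=\sum_uL_ue_u,\qquad \square'=d'd'^*+d'^*d' . \]

\begin{lemma}\label{L:identity}
In bidegree $(a,b)$, we have $\square=\square'+(n-a)(2b-l)$.
\end{lemma}

\begin{proof}
Put $C_{vu}=[L_v^*,L_u]$. The operators $L_u,L_u^*$ commute with all the
$e_v,\iota_v$, and $\iota_ue_v+e_v\iota_u=\delta_{uv}$. Therefore
\[
\square=\sum_uL_uL_u^*+\sum_{u,v}C_{vu}\,e_v\iota_u,\qquad
\square'=\sum_uL_uL_u^*+\sum_{u,v}C_{vu}\,\iota_ve_u,
\]
and so
\[
\square-\square'=\sum_{u,v}C_{vu}\,(e_v\iota_u+e_u\iota_v-\delta_{uv}).
\]
The factor in parentheses is symmetric in $u$ and $v$, so only the symmetric
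part of $C$ contributes.

For a unit vector $Z$, the map $J_Z$ is an orthogonal complex structure. Its
Lefschetz operator thus satisfies $[L_Z^*,L_Z]=n-a$ on $\Lambda^a\fv^*$.
Polarising in $Z$ gives $C_{uv}+C_{vu}=2(n-a)\delta_{uv}$. Hence
$\square-\square'=(n-a)\sum_u(2e_u\iota_u-1)=(n-a)(2b-l)$.
\end{proof}

\begin{corollary}\label{C:sign}
\begin{enumerate}
\item If $\cH^{a,b}\ne0$, then $(a-n)(2b-l)\ge0$.
\item The weights of $\cH^j$ are all less than, all equal to, or all greater
than $Q/2$, according as $j$ is less than, equal to, or greater than
$(m-1)/2$.
\item If $m$ is even, then $\cH^{m/2-1}$ has only the weight $Q/2-1$, and
$\cH^{m/2}$ has only the weight $Q/2+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) holds because $\square'\ge0$. Put $x=a-n$ and $y=b-l/2$, so that
$xy\ge0$. The degree is $(m-1)/2+x+y$, and the weight is $Q/2+x+2y$. Since
$x+y$ and $x+2y$ have the same sign, (2) follows. If $m$ is even, then $x$
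is an integer and $y$ is half an odd integer. So $x+y=\pm1/2$ forces $x=0$
and $y=\pm1/2$, which gives (3).
\end{proof}

\section{Lefschetz operators and the largest weight}

We now find the largest weight of $\cH^k$ exactly. This section is needed
for Theorem \ref{T:Lp}, but not for Theorem \ref{T:main}.

Put $U=\Lambda^*\fv^*\otimes\C$, $\fg=\mathfrak{so}(l+2,\C)$ and
$r=\lfloor l/2\rfloor+1$. Let $E$ act on $\Lambda^a\fv^*$ as $(a-n)/2$. Let
$\cV\cong\C^2\otimes\fv$ be the complex span of the operators $e(x)$ and
$\iota(x)$ on $U$, for $x\in\fv$. We write weights of $\fg$ in the usual $r$
coordinates.

\begin{lemma}\label{L:so}
The operators $L_u$, $L_u^*$ and $E$ generate an action of $\fg$ on $U$. The
first coordinate of a weight is the eigenvalue of $E$, and the $L_u$ are a
basis of the abelian subalgebra $\fu=\{Y\in\fg:[E,Y]=Y\}$.

The space $\cV$ is a $\fg$-module under the commutator. Its weights are
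$\frac12(\pm1,\dots,\pm1)$, each with multiplicity $\nu=4n/2^r$.
\end{lemma}

\begin{proof}
The anticommutator is a nondegenerate symmetric form on $\cV$, and $U$ is
the irreducible module of its Clifford algebra. The commutators of pairs of
elements of $\cV$ span a Lie algebra which contains $L_u$, $L_u^*$ and $E$.
Its adjoint action on $\cV$ identifies it with $\mathfrak{so}(\cV)$.

Now $[L_u,\iota(x)]=-e(J_ux)$ and $[L_u^*,e(x)]=\iota(J_ux)$. So
$L_u$, $L_u^*$ and $E$ act on $\cV$ by
\[
\begin{pmatrix}0&-J_u\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\J_u&0\end{pmatrix},\qquad
\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Using the Pauli matrices, put
\[
\Gamma_0=\sqrt{-1}\,\sigma_1\otimes1,\qquad
\Gamma_u=\sigma_3\otimes J_u,\qquad
\Gamma_{l+1}=\sqrt{-1}\,\sigma_2\otimes1 .
\]
These $l+2$ operators anticommute and have square $-1$, so their products in
distinct pairs span the image of a representation of $\fg$. The displayed matrices span
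the same space as the products $\Gamma_u\Gamma_0$, $\Gamma_u\Gamma_{l+1}$ and
$\Gamma_0\Gamma_{l+1}$, which generate this image. Also $E$ acts as
$\frac12\sqrt{-1}\,\Gamma_0\Gamma_{l+1}$. This proves the first part.

The coordinates of a weight on $\cV$ are the eigenvalues of the operators
$\frac12\sqrt{-1}\,\Gamma_i\Gamma_j$, for $r$ disjoint pairs $\{i,j\}$. They
are $\pm\frac12$. Applying one $\Gamma_i$ changes exactly one sign, so all
sign patterns have the same multiplicity.
\end{proof}

Let $\mathcal M$ be the set of highest weights $\mu=(\mu_1,\dots,\mu_r)$ of
the irreducible constituents of $U$. They satisfy
$\mu_1\ge\dots\ge\mu_{r-1}\ge\abs{\mu_r}$, with $\mu_r\ge0$ if $l$ is odd.

\begin{lemma}\label{L:kostant}
Let $a\le n$ and $b\le l/2$. Then $\cH^{a,b}\ne0$ if and only if
$n-a=2\abs{\mu_{b+1}}$ for some $\mu\in\mathcal M$.
\end{lemma}

\begin{proof}
By \eqref{E:d0}, the complexification of $(\Lambda^*\fn^*,d_0)$ is the
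complex $\Lambda^*\fu\otimes U$ which computes $H_*(\fu;U)$. The subalgebra
$\fu$ is the nilradical of a parabolic subalgebra of $\fg$.

Kostant's theorem \cite{kostant} says the following about an irreducible
module $V$ of highest weight $\mu$. The space $H^b(\fu;V)$ is the sum of the
modules for the Levi factor with highest weights $\sigma(\mu+\rho)-\rho$,
where $\sigma$ runs over the minimal coset representatives of length $b$.

Here $\rho_i=l/2+1-i$. For $b<l/2$ there is one such $\sigma$, and it moves
coordinate $b+1$ to the first place. So $E$ acts on $H^b(\fu;V)$ as
$\mu_{b+1}-b$. For $b=l/2$ there are two, giving $\pm\mu_r-b$.

The homology $H_b(\fu;V)$ is dual to $H^b(\fu;V^*)$, and $V^*$ has highest
weight $\mu$ up to the sign of $\mu_r$. Since $E$ acts as $b$ on
$\Lambda^b\fu$, the homology occurs where $E$ has eigenvalue $-\mu_{b+1}$ on
$V$ if $b<l/2$, and $\pm\mu_r$ if $b=l/2$. This eigenvalue is $(a-n)/2$.
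\end{proof}

\begin{definition}\label{D:M}
For $0\le b\le l/2$, let $M_b=\max\{2\abs{\mu_{b+1}}:\mu\in\mathcal M\}$.
\end{definition}

\begin{lemma}\label{L:M}
\begin{enumerate}
\item The values of $2\abs{\mu_{b+1}}$ on $\mathcal M$ are consecutive
integers.
\item We have $M_b\le n2^{-b}\binom{b}{\lfloor b/2\rfloor}$. Equality holds,
except possibly when $r$ is even, $\nu$ is odd and $b=r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $V$ is irreducible with highest weight $\mu$, each constituent of
$\cV\otimes V$ has highest weight $\mu+\gamma$, with $\gamma$ a weight of
$\cV$. Since $U$ is irreducible under $\cV$, any two elements of $\mathcal M$
are joined by a chain of such steps within $\mathcal M$. Each step changes
$2\abs{\mu_{b+1}}$ by at most $1$.

(2) Put $i=b+1$, and let $y$ be the sum of the first $i$ coordinates. The
$4n$ weights of $\cV$ form $2n$ opposite pairs $\pm\gamma$, and the weights of
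the spin module $U$ are the sums $\frac12\sum\pm\gamma$. The largest value of
$y$ on these is
\[
\frac12\sum\abs{y(\gamma)}
=\frac n2\cdot2^{-i}\sum_{\epsilon\in\{\pm1\}^i}
 \abs{\epsilon_1+\dots+\epsilon_i}
=\frac{ni}2\,\kappa_b,
\qquad \kappa_b:=2^{-b}\binom{b}{\lfloor b/2\rfloor}.
\]
The set of weights is invariant under sign changes. Therefore
$i\abs{\mu_i}\le\sum_{j\le i}\abs{\mu_j}\le ni\kappa_b/2$, which is the
inequality.

Let $\cV_+$ and $\cV_0$ be the sums of the weight spaces on which $y>0$ and
$y=0$. Suppose that $\mathcal L\supset\cV_+$ is a maximal isotropic subspace
which is stable under the Borel subalgebra. Suppose also that its weights
are invariant under permutations of the first $i$ coordinates. The line in
$U$ killed by $\mathcal L$ is Borel-stable, so its weight lies in
$\mathcal M$. This weight is half the sum of the weights of $\mathcal L$. It
maximises $y$, and its first $i$ coordinates are equal. Thus $M_b=n\kappa_b$.

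If $b$ is even, then $\cV_0=0$ and we take $\mathcal L=\cV_+$. If $b$ is odd
and $b<r-1$, then $M_b\ge M_{b+1}=n\kappa_{b+1}=n\kappa_b$.

Finally let $b=r-1$, with $r$ and $\nu$ even. The spin or half-spin modules
of $\fg$ are then self-dual, and each occurs $\nu$ times in $\cV$. Each
multiplicity space carries a nondegenerate symmetric or skew form, and so has
an isotropic subspace of dimension $\nu/2$. This gives a maximal isotropic
$\fg$-submodule $\cW\subset\cV$, and we take
$\mathcal L=\cV_+\oplus(\cW\cap\cV_0)$.
\end{proof}

From the dimensions of the irreducible real Clifford modules, $r$ is even and
$\nu$ is odd exactly when $l\equiv6,7\pmod8$ and $\fv$ has an odd number of
irreducible summands. This is the exception mentioned after \eqref{E:Mb}.

\begin{theorem}\label{T:weight}
For $0\le k\le(m-1)/2$, the largest weight of $\cH^k$ is $k+b(k)$, where
$b(k)$ is given by \eqref{E:pk}.
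\end{theorem}

\begin{proof}
Suppose that $\cH^{k-b',b'}\ne0$; there is at least one such $b'$. By
Corollary \ref{C:sign}(1), $b'\le l/2$ and $k-b'\le n$. By Lemma
\ref{L:kostant}, some $\mu\in\mathcal M$ has
$2\abs{\mu_{b'+1}}=n-k+b'$. Hence $b'\le b(k)$.

Now put $b=b(k)$. For the same $\mu$,
\[ 2\abs{\mu_{b+1}}\le2\abs{\mu_{b'+1}}\le n-k+b\le M_b . \]
By Lemma \ref{L:M}(1), $2\abs{\mu_{b+1}}$ takes the value $n-k+b$ somewhere
on $\mathcal M$. So $\cH^{k-b,b}\ne0$, and its weight is $k+b$.
\end{proof}

\section{Weights and $L^p$-cohomology}

In this section, $N$ is any positively graded nilpotent group.

Let $\Pi$ be the orthogonal projection of $\Lambda^*\fn^*$ onto $\cH^*$. Let
$q$ invert $d_0$ from $\operatorname{im}d_0$ to $(\ker d_0)^\perp$, and
vanish on $(\operatorname{im}d_0)^\perp$. Both act pointwise on forms on $N$.
Following Rumin \cite{rumin}, put
\[ P=1-dq-qd . \]
This differential operator commutes with $d$. Since $d-d_0$ strictly raises
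weight and $1-d_0q-qd_0=\Pi$, the operator $P-\Pi$ strictly raises weight.

So $P$ raises the lowest weight occurring in a $j$-form, unless that weight
occurs in $\cH^j$. Fix an integer $c$ larger than the number of weights of
$\Lambda^*\fn^*$. For a smooth $j$-form $\alpha$ on $N$, it follows that:
\begin{enumerate}
\item[(P1)] all components of $P^c\alpha$ have weight at least the smallest
weight of $\cH^j$;
\item[(P2)] $P^c\alpha=0$ if all components of $\alpha$ have weight greater
than the largest weight of $\cH^j$.
\end{enumerate}

\begin{lemma}\label{L:homotopy}
There are operators $B$ and $h_0$ on forms on $S$, of degrees $0$ and $-1$
and bounded on $L^p$, such that $dB=Bd$ and $1=B+dh_0+h_0d$ on $\Omega_p^*$.

If $\omega$ has degree $k$ and $B\omega=\omega_1+dt\wedge\omega_2$, with
$\omega_1,\omega_2$ free of $dt$, then the weights of $\omega_1$ and
$\omega_2$ are at least the smallest weights of $\cH^k$ and $\cH^{k-1}$
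respectively.
\end{lemma}

The proof is given in the appendix.

\begin{proposition}\label{P:vanish}
Let $W$ be the set of weights of $\cH^{k-1}\oplus\cH^k$.
\begin{enumerate}
\item If $W\subset(Q/p,\infty)$ or $W\subset(-\infty,Q/p)$, then
$L^pH^k(S)=0$ and $L^pH^{k+1}(S)$ is Hausdorff.
\item If $W\subset[Q/p,\infty)$, then $L^p\bar H^k(S)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:homotopy} and Cartan's formula,
\begin{equation}\label{E:hs}
1=\Phi_sB+dh_s+h_sd,\qquad
h_s=h_0-\int_0^s\iota(\partial_t)\,\Phi_{s'}B\,ds' .
\end{equation}

Suppose that $W\subset(Q/p,\infty)$, and let $s\to+\infty$. By
\eqref{E:flow}, $\Phi_sB$ tends to $0$ in norm on $k$-forms. The integral
involves only the component $\omega_2$ of Lemma \ref{L:homotopy}, so $h_s$
converges in norm on forms of degrees $k$ and $k+1$. We obtain bounded
operators $h$ with
\begin{equation}\label{E:h}
1=dh+hd\qquad\text{on }\Omega_p^k .
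\end{equation}
Thus closed $k$-forms are exact. Moreover $d\alpha=dh\,d\alpha$, so every
$L^p$ limit $\beta$ of exact $(k+1)$-forms satisfies $\beta=dh\beta$.

Suppose that $W\subset(-\infty,Q/p)$. The weights of
$\cH^{m-k-1}\oplus\cH^{m-k}$ then exceed $Q/p'$, so \eqref{E:h} holds on
$\Omega_{p'}^{m-k}$. Apply it to a compactly supported smooth form, pair the
result with $\alpha\in\Omega_p^k$, and use \eqref{E:stokes}. This gives
$\alpha=\pm d\,h^t\alpha\pm h^td\alpha$, where $h^t$ is the transpose of $h$.
The conclusions follow as before.

For (2), let $\omega$ be closed. By \eqref{E:hs}, $\omega-\Phi_sB\omega$ is
exact. By \eqref{E:flow}, $\Phi_s$ is a contraction on forms of weight at
least $Q/p$, for $s\ge0$. It also moves any compact support to infinity.
Hence $\Phi_sB\omega\to0$ weakly. So $\omega$ is in the weak closure of
$d\Omega_p^{k-1}$, which is its norm closure.
\end{proof}

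\begin{proposition}\label{P:torsion}
If $Q/p$ is a weight of $\cH^k$, then $L^pH^{k+1}(S)$ is not Hausdorff.
\end{proposition}

\begin{proof}
Let $\eta\in\cH^k$ be a unit vector of weight $Q/p$. Then $*\eta$ is closed
and has weight $Q/p'$. Take nonzero real functions $\psi\in C_c^\infty(\R)$
and $f\in C_c^\infty(N)$, and let $f_R$ be $f$ composed with the dilation by
$1/R$. Put
\[
\alpha=\psi'(t/T)\,f_R\,\eta,\qquad \beta=T\psi(t/T)\,f_R\,{*\eta}.
\]
For fixed $T$, the terms containing $df_R$ become negligible as
$R\to\infty$. So for $R$ large in terms of $T$, \eqref{E:norm} gives
\[
\norm{d\alpha}_p\le CT^{-1}(TR^Q)^{1/p},\qquad
\norm{d\beta}_{p'}\le C(TR^Q)^{1/p'},
\]
with $C$ independent of $T$ and $R$. On the other hand,
$\abs{\int\alpha\wedge d\beta}=C'TR^Q$ with $C'>0$ fixed.

If $d$ had closed range, the open mapping theorem would give $\alpha'$ with
$d\alpha'=d\alpha$ and $\norm{\alpha'}_p\le C''\norm{d\alpha}_p$. By
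\eqref{E:stokes}, $\int\alpha\wedge d\beta=\int\alpha'\wedge d\beta$. Hence
$C'\le C''C^2/T$, which is false for large $T$.
\end{proof}

\begin{proposition}\label{P:pair}
Let $\alpha,\beta$ be compactly supported smooth forms on $N$, of degrees
$k-1$ and $m-k-1$, with $\int_Nd\alpha\wedge\beta\ne0$. Suppose that all
components of $d\alpha$ have weight greater than $Q/p$, and that all those of
$d\beta$ have weight greater than $Q/p'$. Then $L^p\bar H^k(S)\ne0$.
\end{proposition}

\begin{proof}
Let $\chi(t)$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. By
\eqref{E:norm}, the closed forms $\omega=d(\chi\alpha)$ and
$\omega'=d(\chi\beta)$ are in $L^p$ and $L^{p'}$. Their product vanishes
outside $N\times[0,1]$, since $N$ has dimension $m-1$. Stokes' theorem on
this strip gives
\[ \int_S\omega\wedge\omega'=\pm\int_Nd\alpha\wedge\beta\ne0 . \]
By \eqref{E:stokes}, $\omega$ is not a limit of exact forms.
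\end{proof}

\section{The spectrum near zero}

We can now prove the results stated in the introduction.

\begin{theorem}\label{T:main}
Let $S$ be a Damek--Ricci space of dimension $m$.
\begin{enumerate}
\item If $\abs{k-m/2}>1/2$, then zero is not in the spectrum of
$\triangle_k$.
\item If $m$ is odd and $k=(m\pm1)/2$, then zero is in the spectrum of
$\triangle_k$, but is not an eigenvalue.
\item If $m$ is even, then zero is an isolated eigenvalue of
$\triangle_{m/2}$, of infinite multiplicity.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The degrees $k-1$ and $k$ lie strictly on the same side of $(m-1)/2$. By
Corollary \ref{C:sign}(2), Proposition \ref{P:vanish}(1) applies with $p=2$.
So $L^2H^k(S)=0$ and $L^2H^{k+1}(S)$ is Hausdorff.

(2) Put $j=(m-1)/2$. The nonzero space $\cH^j$ has weight $Q/2$. By
Proposition \ref{P:torsion}, $L^2H^{j+1}(S)$ is not Hausdorff, so zero is in
the spectra of $\triangle_j$ and $\triangle_{j+1}$. The weights of
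$\cH^j\oplus\cH^{j+1}$ are at least $Q/2$, so $\ker\triangle_{j+1}=0$ by
Proposition \ref{P:vanish}(2). The Hodge star gives $\ker\triangle_j=0$.

(3) Put $k=m/2$. The proof of (1), in degrees $k-1$ and $k+1$, shows that
$L^2H^k(S)$ and $L^2H^{k+1}(S)$ are Hausdorff. So the spectrum of
$\triangle_k$ misses an interval $(0,\varepsilon)$. To show that the kernel is
nonzero, we use Corollary \ref{C:sign}(3) and Proposition \ref{P:pair}.

Take a unit vector $\eta\in\cH^{k-1}$ and $f\in C_c^\infty(N)$ with
$\int f\ne0$. Put $\alpha_i=P^i(f\eta)$. This is $f\eta$ plus terms of higher
weight, so
\[ \int_N\alpha_i\wedge*\eta=\int_N f\ne0 . \]
The form $*\eta$ is closed, and $N$ has no compactly supported cohomology in
degree $k-1$. Therefore $d\alpha_i=P^id(f\eta)$ is nonzero for every $i$.

Let $\alpha=\alpha_{c+1}$. By (P1), all components of $d\alpha_c$ and
$d\alpha$ have weight at least $Q/2+1$. Let $\gamma$ be the component of
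$d\alpha=P\,d\alpha_c$ of weight $Q/2+1$. It is in the image of $\Pi$. It is
nonzero, since otherwise (P2) would give $d\alpha_{2c+1}=0$.

Put $\beta=P^c(*\gamma)$, which is $*\gamma$ plus terms of higher weight. By
(P1), all components of $d\beta=P^c\,d{*\gamma}$ have weight at least
$Q/2+1$. Forms of weight greater than $Q$ vanish, so
\[ \int_Nd\alpha\wedge\beta=\int_N\abs{\gamma}^2\ne0 . \]
Proposition \ref{P:pair} now gives $\ker\triangle_k\ne0$.

If the kernel had a finite orthonormal basis $\omega_1,\dots,\omega_s$, the
function $\sum\abs{\omega_i}^2$ would be left-invariant. It would then be a
nonzero integrable constant, which is impossible as $S$ has infinite volume.
\end{proof}

\begin{corollary}
A noncompact simply connected homogeneous harmonic manifold has no nonzero
$L^2$ harmonic forms outside the middle degree.
\end{corollary}

\begin{proof}
By Heber's theorem \cite{heber}, the manifold is Euclidean, real hyperbolic
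or a Damek--Ricci space. The first two cases are in \cite{dodziuk}, and the
third is Theorem \ref{T:main}.
\end{proof}

\begin{theorem}\label{T:Lp}
Let $S$ be a Damek--Ricci space, let $1\le k\le(m-1)/2$, and define $p_k$ by
\eqref{E:pk} and Definition \ref{D:M}.
\begin{enumerate}
\item If $1<p<p_k$, then $L^pH^j(S)=0$ for all $j\le k$, and
$L^pH^{k+1}(S)$ is Hausdorff.
\item If $p=p_k$, then $L^pH^{k+1}(S)$ is not Hausdorff.
\end{enumerate}
Moreover $p_k\ge2$, with equality only for $k=(m-1)/2$.
\end{theorem}

\begin{proof}
The function $b(j)$ is nondecreasing. So by Theorem \ref{T:weight}, the
largest weight of $\bigoplus_{j\le k}\cH^j$ is $k+b(k)=Q/p_k$, and it occurs
in degree $k$. Parts (1) and (2) now follow from Propositions
\ref{P:vanish}(1) and \ref{P:torsion}. The last statement follows from
Corollary \ref{C:sign}(2).
\end{proof}

\begin{remark}
If $m$ is even, the forms constructed in the proof of Theorem
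\ref{T:main}(3) show that $L^p\bar H^{m/2}(S)\ne0$ whenever
$\abs{Q/p-Q/2}<1$. The upper end of this interval of exponents is
$p_{m/2-1}$.
\end{remark}

\begin{remark}
For the octonionic hyperbolic plane we have $n=4$, $l=7$ and $Q=22$. Lemma
\ref{L:M} gives $M_0=4$, $M_1=M_2=2$ and $M_3\le3/2$. Since $U$ has
constituents whose coordinates are halves of odd integers, $M_3=1$. For
$k=1,\dots,7$, the numbers $22/p_k$ are therefore $1,2,4,6,7,9,10$.
\end{remark}

\section{Other Einstein solvmanifolds}

Harmonic manifolds are Einstein. The following examples show that Theorem
\ref{T:main} does not extend to all homogeneous Einstein metrics on $\R^m$.

\begin{proposition}
For every $j\ge1$ there is a simply connected Einstein solvmanifold of
dimension $m=9j+2$ which has nonzero $L^2$ harmonic forms of degree
$5j+1=m/2+j/2$.
\end{proposition}

\begin{proof}
Let $N$ be the product of $\R$ and $3j$ copies of the three-dimensional
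Heisenberg group. Give each Heisenberg factor the weights $2,2,4$, and give
$\R$ the weight $3$. Then $Q=24j+3$.

For the standard metric, the Ricci operator of $N$ is $-\frac32+\frac12D$,
where $D$ is the grading derivation. By Lauret's theorem \cite{lauret}, the
extension $S$ therefore has a left-invariant Einstein metric. All
left-invariant metrics on $S$ are bi-Lipschitz equivalent, so we may use
Proposition \ref{P:pair}.

On each factor we choose compactly supported forms $\alpha_i,\beta_i$ with
$\int d\alpha_i\wedge\beta_i\ne0$. On $2j$ of the Heisenberg factors, take
$\alpha_i$ to be a function and $\beta_i$ a $2$-form of weight $6$. On the
other $j$, exchange these roles. On $\R$, take two functions. The lower
bounds for the weights are then as follows:
\[
\begin{array}{l|ccc}
 & d\alpha_i & \beta_i & d\beta_i\\ \hline
\text{first $2j$ factors} & 2 & 6 & 8\\
\text{next $j$ factors} & 8 & 0 & 2\\
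\R & 3 & 0 & 3
\end{array}
\]
Put $\alpha=\alpha_1\wedge d\alpha_2\wedge\dots\wedge d\alpha_{3j+1}$ and
$\beta=\beta_1\wedge\dots\wedge\beta_{3j+1}$. Then
$\int d\alpha\wedge\beta\ne0$, and $d\alpha$ has degree $5j+1$. The weights of
$d\alpha$ are at least $12j+3$, and those of $d\beta$ are at least $12j+2$.
Both exceed $Q/2=12j+3/2$, so Proposition \ref{P:pair} applies with $p=2$.
\end{proof}

\appendix

\section{Proof of the homotopy lemma}

Here we prove Lemma \ref{L:homotopy}. We first smooth the forms, and then
apply $P^c$.

Let $\varrho_g$ be right translation by $g\in S$. In a left-invariant frame,
$\varrho_g^*$ translates the coefficients of a form and multiplies them by a
constant matrix. So it is bounded on $L^p$, locally uniformly in $g$. Choose
a smooth function $\varphi$ of integral $1$ on the Lie algebra of $S$,
supported in a small neighbourhood of $0$, and put
\[
A=\int\varphi(Y)\,\varrho_{\exp Y}^*\,dY,\qquad
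K=\int\varphi(Y)\int_0^1\iota(Y)\,\varrho_{\exp sY}^*\,ds\,dY .
\]
Both operators are bounded on $L^p$, and $A$ commutes with $d$. The map
$\varrho_{\exp sY}$ is the flow of the left-invariant field $Y$, so Cartan's
formula gives
\[ A-1=dK+Kd . \]
If $\mathcal D$ is any left-invariant differential operator on $S$, then
$\mathcal DA$ is bounded on $L^p$. Indeed, a change of variable moves the
derivatives onto the smooth compactly supported kernel of $A$.

Extend $q$ to forms on $S$ by
$q(\omega_1+dt\wedge\omega_2)=q\omega_1-dt\wedge q\omega_2$. Since $q$
preserves weight, this operator is left-invariant on $S$. It anticommutes
with $dt\wedge\partial_t$. Hence the operator $P=1-dq-qd$ on $S$ is
left-invariant, and
\[ P(\omega_1+dt\wedge\omega_2)=P\omega_1+dt\wedge P\omega_2, \]
where on the right $P$ acts along each slice $N\times\{t\}$. With
$q_c=q(1+P+\dots+P^{c-1})$, we have $1-P^c=dq_c+q_cd$.

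Now put $B=P^cA$ and $h_0=q_cA-K$. These operators are bounded on $L^p$, the
first commutes with $d$, and
\[ 1-B=(1-A)+(1-P^c)A=dh_0+h_0d . \]
The statement about weights is (P1), applied on each slice. \qed

\end{document}
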